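# A short proof of the Fischer–Ghaffari distributed local lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Ghaffari showed that the Lovász Local Lemma can be solved in $2^{O(\sqrt{\log\log n})}$ rounds of the LOCAL model when $p(ed)^{32}<1$ and $d=O((\log\log n)^{1/5})$. We give a short proof from first principles. It uses no shattering, network decomposition theorem, conditional probabilities or witness trees, and it does not use the local lemma itself. Its probabilistic content is two union bounds. A brief supplement removes the restriction on $d$.

## 1. Introduction

### The problem

We are given independent random variables and a graph $G$ on $n$ nodes. Each node $v$ has a *bad event* $A_v$, determined by a set $\mathrm{vbl}(v)$ of the variables. Distinct nodes that share a variable are adjacent. Every bad event has probability at most $p$, and every degree is at most $d$, where $d\ge1$. A *solution* is an assignment of values under which no bad event occurs.

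In the LOCAL model, nodes have distinct $O(\log n)$-bit identifiers and know $n$ and $d$. In each round, a node may compute arbitrarily and send arbitrary messages to its neighbors. Node $v$ initially knows $A_v$, its variables and their distributions. It must output the values of these variables in a common solution. "With high probability" (w.h.p.) means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

**Theorem 1.** *If $p(d+1)^{32}\le1$, a solution can be found w.h.p. in $2^{O(\sqrt{\log\log n})}\cdot\log(d+1)$ rounds.*

Since $d+1\le ed$, this immediately gives the main theorem of Fischer and Ghaffari.

**Corollary** ([6, Theorem 1.1]). *If $p(ed)^{32}<1$ and $d=O((\log\log n)^{1/5})$, a solution can be found w.h.p. in $2^{O(\sqrt{\log\log n})}$ rounds.*

### Previous results and proofs

Moser and Tardos [13] gave an $O(\log^2n)$-round algorithm. Chung, Pettie and Su [4] obtained $O(\log n)$ rounds under a polynomial criterion. Brandt et al. [2] proved a lower bound of $\Omega(\log\log n)$, which Chang and Pettie [3] conjectured to be tight for bounded degree. Three routes lead to the Fischer–Ghaffari running time or better.

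1. **The original proof** [6] samples some variables while controlling conditional probabilities, and shows that the remainder shatters into small components. It solves these using ruling sets, network decomposition and the existential local lemma. It then bootstraps the resulting algorithm. The shattering analysis contains a false independence claim, which Ghaffari, Halldórsson, Maus and Nolin [9] repaired.

2. **Rozhoň and Ghaffari** [15] obtained $O(d^2)+\mathrm{poly}(\log\log n)$ rounds; see [14, §2.2] for an exposition. This route keeps the shattering phase. It solves the components by derandomizing another local lemma algorithm [10], using polylogarithmic network decomposition. Davies [5] improved the term $d^2$ to $d/\log d$.

3. **Flin, Ghaffari, Halldórsson, Maus and Nolin** [7] recently obtained $\mathrm{poly}(\log\log n)$ rounds for all $d$, under the criterion $pd^{1000}<1$. They repeatedly reduce an instance to one with a quadratically larger criterion exponent. To convert a solution back, they compute a ruling set, erase variables, and solve an auxiliary instance with an exponential criterion. Both subroutines rest on network decomposition. For small $d$, they invoke the Fischer–Ghaffari theorem itself.

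### What is new

We use the outer scheme of [7], which has its origins in the bootstrapping of [3, 6]. One forbids many independent failures in a ball, observes that this is an instance with a larger exponent, and repeats until a random assignment works.

The new ingredient is the reduction in Lemma 3. It draws a copy of each variable for every short *vector* of resampling counts, and lets a node resample whenever some possible future would violate it. Converting a solution back then only requires incrementing counters on maximal independent sets. No auxiliary instance has to be solved. The reduction works for every degree, and its losses are small enough to start from exponent 32.

Drawing values in advance and resampling independent sets are ideas of Moser and Tardos [13]. Guarding against many possible nearby changes is in the spirit of the "dangerous events" of [4, 5, 7, 10].

Sections 2–4 contain the entire proof, including its two standard subroutines. The contribution is the proof: we do not improve the running times of [7, 15].

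**Notation.** Logarithms are to base 2, and $n\ge16$. The ball $B_r(v)$ consists of the nodes within distance $r$ of $v$. The graph $G^r$ joins nodes within distance $r$ in $G$, and one round on it costs $r$ rounds on $G$. MIS means maximal independent set.

## 2. Two standard subroutines

The first is a weak form of Linial's coloring theorem [12].

**Lemma 1.** *A graph of maximum degree at most $\Delta$, where $\Delta\ge1$, can be properly colored with $\mathrm{poly}(\Delta,\log\log n)$ colors in two rounds.*

*Proof.* Suppose adjacent nodes have distinct $m$-bit labels. Take a field $F$ whose size is a power of two with $\Delta m<|F|\le2\Delta m$. Read the label of $v$ as the coefficients of a polynomial $f_v$ over $F$ of degree less than $m$.

This polynomial agrees with that of each neighbor at fewer than $m$ points. So $v$ can choose $a\in F$ at which it differs from all of them. The new labels $(a,f_v(a))$ form a proper coloring with at most $4\Delta^2m^2$ colors. Apply this step twice, starting from the identifiers. ∎

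Call a graph *$k$-thin* if no ball of radius 2 contains $k$ pairwise nonadjacent nodes. The second subroutine follows the approach of Kuhn, Moscibroda, Nieberg and Wattenhofer [11] for growth-bounded graphs, with the bitwise sparsification of Awerbuch et al. [1].

**Lemma 2.** *Let $D\ge2$. An MIS of a $k$-thin graph $H$ of maximum degree at most $D$ can be found deterministically in $\mathrm{poly}(k,\log\log n)\cdot\log D$ rounds.*

*Proof.* All distances here are in $H$. A ball of radius 2 is covered by at most $k$ balls of radius 1, centered at a maximal independent subset of it. Hence, for every $r\ge1$, a ball of radius $r+1$ is covered by at most $k$ balls of radius $r$. A ball of radius 5 is therefore covered by at most $k^3$ balls of radius 2. It contains at most $k^4$ nodes of any independent set.

*Lifting step.* Say that $U'\subseteq U$ *dominates* $U$ if every node of $U\setminus U'$ has a neighbor in $U'$. In that case, an MIS $M'$ of $H[U']$ yields an MIS $M$ of $H[U]$ as follows.

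Every node of $U$ chooses a leader in $M'$ within distance 2. Apply Lemma 1 with $\Delta=k^4$ to color $M'$ so that its nodes within distance 5 of each other get different colors. Start with $M=\emptyset$ and go through the colors. Each leader of the current color scans its followers, adding to $M$ each one that has no neighbor in $M$ so far.

Followers of different leaders of one color are nonadjacent, so this produces an MIS. Each color takes $O(1)$ rounds, for a total of $\mathrm{poly}(k,\log\log n)$.

*Sparsification.* Color $H$ by Lemma 1, and write the colors with $b=O(\log D+\log\log n)$ bits. Put $U_0=V(H)$. Obtain $U_i$ from $U_{i-1}$ by deleting every node whose $i$th bit is 1 and which has a neighbor in $U_{i-1}$ whose $i$th bit is 0.

Then $U_i$ dominates $U_{i-1}$, and adjacent nodes of $U_i$ agree on their first $i$ bits. Thus $U_b$ is independent and is its own MIS. Lift it $b$ times to get an MIS of $H$. ∎

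## 3. The reduction

For an integer $D\ge2$, a *$(D,\lambda)$-instance* is an instance in which $|B_1(v)|\le D$ and $\Pr[A_v]\le D^{-\lambda}$ for every $v$. In such an instance, $|B_r(v)|\le D^r$.

**Lemma 3.** *Let $I$ be a $(D,\lambda)$-instance on $G$, and let $k\ge4$ be an integer. In $O(1)$ rounds one can construct a $(D^5,\lambda')$-instance $I'$ on $G^5$, where*
$$\lambda'=\frac{k(\lambda-k-1)}5 .$$
*Any solution of $I'$ can be converted deterministically into a solution of $I$ in $\mathrm{poly}(k,\log\log n)\cdot\log D$ rounds on $G$.*

*Proof.* A *count* on a set $W$ of nodes is a vector $t\in\mathbb Z_{\ge0}^W$ whose entries sum to less than $k$. Think of $t_u$ as the number of times that $u$ has resampled its variables.

**The new variables.** For a variable $x$, let $V_x=\{v:x\in\mathrm{vbl}(v)\}$. For every count $t$ on $V_x$, introduce an independent copy $x[t]$ of $x$. These copies are the variables of $I'$.

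**The new events.** A *test at $v$* is a pair $(v,t)$, where $t$ is a count on $B_1(v)$. For each $x\in\mathrm{vbl}(v)$, the test *reads* the copy $x[t|_{V_x}]$. This is well defined because $V_x\subseteq B_1(v)$. The test *fails* if the values it reads make $A_v$ occur. Two tests are *disjoint* if they read no common copy. Define

> $A'_w$: among the tests at nodes of $B_2(w)$, some $k$ pairwise disjoint tests all fail.

Several of these $k$ tests may be at the same node.

Node $w$ can construct $A'_w$ in $O(1)$ rounds. The event involves only copies of variables of nodes in $B_2(w)$. So if $A'_w$ and $A'_{w'}$ share a copy, then $w$ and $w'$ are within distance $2+1+2$. Thus $I'$ is an instance on $G^5$, whose closed neighborhoods have size at most $D^5$.

**Their probability.** A count with sum $i$ can be specified by a list of $i$ nodes. Hence there are at most $\sum_{i<k}D^i\le2D^{k-1}$ tests at each node, and at most $2D^{k+1}$ tests at nodes of $B_2(w)$. Each test fails with probability at most $D^{-\lambda}$, and pairwise disjoint tests are mutually independent. Since $k!\ge2^k$, a union bound gives
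$$\Pr[A'_w]\le\frac{(2D^{k+1})^k}{k!}\,D^{-\lambda k}\le D^{-k(\lambda-k-1)}=(D^5)^{-\lambda'}.$$

**The conversion.** Fix any solution of $I'$. Every node now knows which of its tests fail.

Give each node $v$ a counter $s_v$, initially 0. A *threat* to $v$ is a failing test $(v,t)$ with
$$t_v=s_v\qquad\text{and}\qquad t_u\ge s_u\ \text{ for all }u\in B_1(v).$$
It describes a possible future in which $v$ does nothing more and ends up violated. A node that has a threat is *threatened*. The algorithm is:

> Repeat $k$ times: compute an MIS of the subgraph of $G$ induced by the threatened nodes, and add 1 to the counter of each of its members.
>
> Then give each variable $x$ the value of $x[s|_{V_x}]$.

*Claim 1. Fewer than $k$ increments occur in any ball $B_2(w)$.*

Charge each increment to a threat that its node had at the start of that iteration. Different increments are charged to different tests, since a threat records its node and that node's counter.

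Consider two charged tests $(u,t)$ and $(v,t')$, and a variable $x\in\mathrm{vbl}(u)\cap\mathrm{vbl}(v)$. The nodes $u$ and $v$ are equal or adjacent, so the two increments occur in different iterations. Say the one charged to $(u,t)$ comes first. Then $t_u$ equals the value of $s_u$ before that increment, while $t'_u$ is at least its value afterwards. Thus $t'_u>t_u$. Since $u\in V_x$, the two tests read different copies of $x$.

The charged tests are therefore pairwise disjoint, and they all fail. The claim follows because $A'_w$ does not occur.

*Claim 2. At the end, no node is threatened.*

An unthreatened node does not change its counter, and increasing other counters cannot create a threat to it. So a node $v$ that is threatened at the end was threatened in all $k$ iterations. By maximality, each of the $k$ independent sets meets $B_1(v)$. This contradicts Claim 1.

**Correctness.** By Claim 1, the final vector $s|_{B_1(v)}$ is a count for every $v$, so the output is well defined. The test $(v,s|_{B_1(v)})$ reads exactly the output values of $\mathrm{vbl}(v)$. If it failed, it would be a threat to $v$, contradicting Claim 2. Hence no $A_v$ occurs.

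**Running time.** Threats to distinct nonadjacent nodes are disjoint failing tests. Since no $A'_w$ occurs, no ball $B_2(w)$ ever contains $k$ pairwise nonadjacent threatened nodes. The subgraph induced by the threatened nodes is therefore always $k$-thin. Lemma 2 computes each of the $k$ independent sets, which gives the stated bound. ∎

## 4. Proof of Theorem 1

The input $I_0$ is a $(d+1,32)$-instance. Construct $I_{j+1}$ from $I_j$ by Lemma 3, using $k_j=10\cdot2^j$. Then $I_j$ is a $(D_j,\lambda_j)$-instance on $G^{5^j}$, where
$$D_j=(d+1)^{5^j},\qquad\lambda_0=32,\qquad\lambda_{j+1}=2^{j+1}(\lambda_j-k_j-1).$$

We claim that $\lambda_j\ge2(k_j+1)$ for all $j$. This holds for $\lambda_0=32$ and $\lambda_1=42$. Whenever it holds for $j$, the recurrence gives
$$\lambda_{j+1}\ge2^j\lambda_j .$$
For $j\ge1$, the right side is at least $4(k_j+1)\ge2(k_{j+1}+1)$, which completes the induction. Consequently $\lambda_j\ge2^{j(j-1)/2}$, and some $J=O(\sqrt{\log\log n})$ satisfies $\lambda_J\ge(c+1)\log n$.

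Sample every variable of $I_J$ once. To do this, the node of smallest identifier that uses a variable samples it and tells the others. Each event of $I_J$ has probability at most $2^{-\lambda_J}\le n^{-c-1}$. By a union bound, the sample solves $I_J$ with probability at least $1-n^{-c}$. Lemma 3 then converts it deterministically into solutions of $I_{J-1},\dots,I_0$.

A round at level $j$ costs $5^j$ rounds on $G$, and $\log D_j=5^j\log(d+1)$. The total number of rounds is therefore at most
$$\sum_{j=0}^{J}5^j\cdot\mathrm{poly}(k_j,\log\log n)\cdot5^j\log(d+1)=2^{O(\sqrt{\log\log n})}\cdot\log(d+1).\qquad∎$$

## 5. Supplement: all degrees and a smaller exponent

This section is not needed for the Fischer–Ghaffari theorem.

**Theorem 2.** *Fix $\lambda>22$. For every $d$, if $p(d+1)^\lambda\le1$, a solution can be found w.h.p. in $2^{O(\sqrt{\log\log n})}$ rounds.*

*Proof.* With $k=10$, Lemma 3 gives $\lambda'-22=2(\lambda-22)$. So a constant number of preliminary reductions raise the exponent to at least 32. It remains to remove the factor $\log D$ from Lemma 2. We use random sparsification, following Gfeller and Vicari [8].

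Let $L=C\log n$ for a large constant $C$, and suppose $H[U]$ has maximum degree at most $\Delta$, where $\Delta\ge1$. Mark each node of $U$ independently with probability $\Delta^{-1/2}$. Delete the unmarked nodes that have a marked neighbor. The surviving set $U'$ dominates $U$.

A node with more than $L\sqrt\Delta$ neighbors in $U$ has no marked neighbor with probability at most $e^{-L}$. By the Chernoff bound, a node of $U$ has more than $L\sqrt\Delta$ marked neighbors with probability at most $2^{-L}$. W.h.p. neither happens at any node. Marked survivors have only marked neighbors in $U'$, and unmarked survivors have no marked neighbors. Hence $H[U']$ has maximum degree at most $L\sqrt\Delta$.

Start with $U=V(H)$ and $\Delta=L^2n$. After $i$ steps the degree bound is $L^2n^{2^{-i}}$, which is at most $2L^2$ for $i=\lceil\log\log n\rceil$. The remaining induced subgraph is still $k$-thin. Find an MIS of it by Lemma 2, and apply the lifting step $i$ times.

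This finds an MIS of $H$ w.h.p. in $\mathrm{poly}(k,\log\log n)$ rounds. Use it, with fresh randomness, for each of the $2^{O(\sqrt{\log\log n})}$ MIS computations, and take a union bound over them. ∎
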